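\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title{A proof by hand of the Casas-Alvero conjecture in degree $12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Castryck, Laterveer and Ouna\"ies established the Casas-Alvero conjecture in degree $12$ through Gr\"obner basis computations taking many weeks. We give a short proof that needs no computer. A hypothetical counterexample is examined at the primes $2$, $3$ and $11$. Each prime forces or forbids certain equalities between its roots, and the three sets of constraints are incompatible.
\end{abstract}

\tableofcontents

\section{Introduction and overview} \label{introduction}

\noindent \textbf{(\ref{introduction}.1)} This note concerns the following problem, which arose from \cite{CA}.

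\begin{conj}[Casas-Alvero] \label{CAconj}
If $f \in \mathbb{C}[x]$ has degree $d>0$ and has a root in common with each of $f^{(1)}, \dots, f^{(d-1)}$, then $f$ has only one distinct root.
\end{conj}

\noindent Diaz-Toca and Gonzalez-Vega \cite{DTGV} checked the degrees $d \leq 7$ by machine. Graf von Bothmer, Labs, Schicho and van de Woestijne \cite{GLSW} treated $d=p^k$ and $d=2p^k$ by reduction modulo the prime $p$, and Draisma and de Jong \cite{DD} recast that method in terms of valuations. The general proof announced by Ghosh is, in its current version \cite{Gh}, conditional on an unproved hypothesis.\\

\noindent \textbf{(\ref{introduction}.2)} The first degree that escapes these methods is $12$. It was settled in \cite[Theorem~5]{CLO}:

\begin{thm}[Castryck, Laterveer, Ouna\"ies] \label{main}
The Casas-Alvero conjecture holds in degree $12$.
\end{thm}

\noindent Their proof reduces the problem to over $38000$ Gr\"obner basis computations, which took about $33$ weeks of processor time and up to $90$ GB of memory. To our knowledge it has remained the only proof; see the recent accounts in \cite{Gh,Mar}. The proof below uses only Taylor's formula and basic facts about valuations. Its largest computation is a table of sixteen residues modulo $11$.\\

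\noindent \textbf{(\ref{introduction}.3)} Throughout, $f$ denotes a monic counterexample of degree $12$. For $j=1,\dots,11$ we fix, once and for all,
\[ z_j = \text{a common root of } f \text{ and } f^{(12-j)}. \]
The index is thus the \emph{degree} of the derivative. In particular $z_1$ is the mean of the roots and $z_{11}$ is a multiple root. After setting up a normal form in Section~\ref{general}, we prove the following statements in Sections~\ref{two}, \ref{three} and \ref{eleven}, working at the primes $2$, $3$ and $11$ respectively.

\begin{prop} \label{prop2}
One has $z_2 \neq z_{10}$. If $z_2 = z_9 \neq z_{11}$, then $z_1 \notin \{z_3,z_4,z_{10}\}$.
\end{prop}

\begin{prop} \label{prop3}
One has $z_2 = z_9 \neq z_{11}$ and $z_1 \neq z_6$.
\end{prop}

\begin{prop} \label{prop11}
If $z_2=z_9$, then $z_1 \in \{z_3,z_4,z_6,z_{10}\}$.
\end{prop}

\noindent They contradict each other, which gives Theorem~\ref{main} (Section~\ref{conclusion}).\\

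\noindent \textbf{(\ref{introduction}.4)} The method rests on the decompositions $12 = 4+8 = 3+9 = 1+11$ into two powers of a prime $p$. For each of these primes, the roots of $f$ form two $p$-adic clusters, which we place around $0$ and $1$. We then read the equation $f(1)=0$ modulo $8$, $9$ or $121$, rather than modulo $p$. The resulting congruences make some roots very close to each other. A cluster has little room for such roots, and this forces exact equalities. Unlike a congruence, an equality can be carried from one prime to another.\\

\noindent \textbf{(\ref{introduction}.5)} Several ingredients are borrowed, although we reprove them. The normalization and the integrality argument in Lemma~\ref{normal} come from \cite{DD}, following \cite{GLSW}. The inequalities $z_4 \neq z_8$, $z_3 \neq z_9$, $z_1 \neq z_{11}$ are in Laterveer and Ouna\"ies \cite{LO} and in \cite[(3.3)]{CLO}. The shape of $f$ modulo $p$ was also noted by Massri \cite{Mas}. The idea of using $f(1)/p$, in degree $p+1$, is from \cite{LO} and \cite[Theorem~2]{CLO}, and Proposition~\ref{prop11} amounts to sixteen instances of the determinant criterion found there. What we believe to be new are Propositions~\ref{prop2} and~\ref{prop3}, which replace the machine computation.

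\section{A normal form for counterexamples} \label{general}

\noindent \textbf{(\ref{general}.1)} For $0 \leq j \leq 12$ put
\[ G_j = \frac{j!}{12!}\, f^{(12-j)}, \qquad a_j = G_j(0). \]
Then $G_j$ is monic of degree $j$, we have $G_{12}=f$, and $G_j(z_j)=0$ for $1 \leq j \leq 11$. Taylor's formula reads
\begin{equation} \label{taylor}
G_j(c+y) = \sum_{i=0}^{j} \binom{j}{i} G_i(c)\, y^{j-i}.
\end{equation}
In particular $G_j(x) = \sum_i \binom{j}{i} a_i x^{j-i}$, and
\begin{align*}
f = {} & x^{12} + 12a_1x^{11} + 66a_2x^{10} + 220a_3x^9 + 495a_4x^8 + 792a_5x^7 + 924a_6x^6 \\
& + 792a_7x^5 + 495a_8x^4 + 220a_9x^3 + 66a_{10}x^2 + 12a_{11}x + a_{12}.
\end{align*}
Note also that
\[ G_1 = x-z_1, \qquad G_2 = (x-z_2)(x+z_2-2z_1). \]
We may replace $f(x)$ by $\alpha^{-12}f(\alpha x+\beta)$ and each $z_j$ by $(z_j-\beta)/\alpha$, where $\alpha \neq 0$. Such a change of coordinate does not affect which of the $z_j$ are equal, so we can use a different coordinate for each prime.\\

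\noindent \textbf{(\ref{general}.2)} For a prime $p$, fix a valuation $v : \mathbb{C} \to \mathbb{R} \cup \{\infty\}$ with $v(p)=1$; see \cite[Chapter~4]{Rib} for its existence. Let $R = \{ u \mid v(u) \geq 0\}$. A \emph{unit} is an element of valuation $0$. We write
\[ u \sim u' \ \text{ if } v(u-u')>0, \qquad u \equiv u' \pmod{m} \ \text{ if } v(u-u') \geq v(m). \]
Congruences of polynomials are meant coefficientwise, and $O(y)$ stands for an element of $yR$. Roots are counted with multiplicity.

We will use the Newton polygon once, in the following form \cite[II.6.3]{Neu}. If the lower convex hull of the points $(i,v(g_i))$ has an edge of slope $-\lambda$ and width $w$, then $\sum g_ix^i$ has exactly $w$ roots of valuation $\lambda$.

\begin{lem} \label{normal}
Let $(p,q,r)$ be one of $(2,4,8)$, $(3,3,9)$, $(11,1,11)$. Then $z_q \neq z_r$. In the coordinate for which $z_r=0$ and $z_q=1$, the following hold.
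\begin{enumerate}
\item[\emph{(a)}] All $a_j$ and all roots of $f$ lie in $R$, one has $a_r=a_{12}=0$, and
\[ a_q \equiv -1, \qquad G_r \equiv x^r, \qquad f \equiv x^r(x-1)^q \pmod{p}. \]
So $f$ has $r$ roots $\sim 0$ and $q$ roots $\sim 1$. We define $e_j \in \{0,1\}$ by $z_j \sim e_j$.
\item[\emph{(b)}] Let $p \in \{2,3\}$. If $e_j=0$ then $v(z_j) \geq \frac{1}{r-1}$, and if $e_j=1$ then $v(z_j-1) \geq \frac{1}{q-1}$. In both cases $z_j^r \equiv e_j \pmod p$.
\end{enumerate}
\end{lem}

\noindent \textsc{Proof:} Translate so that $z_r=0$; then $a_r=a_{12}=0$. As $f \neq x^{12}$, we can rescale so that the least valuation of a root is $0$. The equation $G_j(z_j)=0$ expresses $a_j$ as an integer polynomial in $z_j,a_1,\dots,a_{j-1}$, so all $a_j$ lie in $R$ by induction. Since $q$ and $r$ are powers of $p$, we have $(1+t)^{12} \equiv (1+t^q)(1+t^r)$ and
\[ G_q \equiv x^q+a_q, \qquad G_r \equiv x^r, \qquad f \equiv x^r(x^q+a_q) \pmod{p}. \]
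Hence $a_q \equiv -z_q^q$ and $f \equiv x^r(x-z_q)^q \pmod p$. Some root of $f$ is a unit, so $z_q$ is a unit. Rescaling by $z_q$ gives (a).

For (b) we may assume $z_j \neq e_j$. Then $z_j$ is a root of $f/x \equiv x^{r-1}(x-1)^q$ if $e_j=0$, and of $f/(x-1) \equiv x^r(x-1)^{q-1}$ if $e_j=1$. This gives the two bounds, and they imply $z_j^r-e_j \equiv (z_j-e_j)^r \equiv 0 \pmod p$. \hfill $\blacksquare$

\section{Constraints from the prime $2$} \label{two}

\noindent \textbf{(\ref{two}.1)} We prove Proposition~\ref{prop2}. Apply Lemma~\ref{normal} with $p=2$, so that $z_8=0$, $z_4=1$, $a_8=0$ and $a_4 \equiv 1 \pmod 2$. The equation $f(1)-495\,G_4(1)=0$ reads
\begin{align*}
-494 - 1968a_1 - 2904a_2 - 1760a_3 + 792a_5 + 924a_6 \quad & \\
{} + 792a_7 + 220a_9 + 66a_{10} + 12a_{11} & = 0.
\end{align*}
After division by $2$ it gives
\begin{equation} \label{key2}
1 + a_{10} + 2(a_6+a_9+a_{11}) \equiv 0 \pmod{4}.
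\end{equation}
In particular $a_{10} \equiv 1 \pmod 2$. Modulo $2$ we also have $G_{10} \equiv x^8G_2 + a_{10}$ and $G_2 \equiv (x-z_2)^2$. Evaluating at $z_{10}$, we find
\[ e_{10}(z_{10}-z_2)^2 \equiv 1 \pmod 2. \]
Hence $e_{10}=1$ and $e_2=0$. This proves the first assertion, $z_2 \neq z_{10}$. It also gives $z_2^2 \equiv (z_{10}-1)^2 \pmod 2$, so $v(z_2) \geq \frac13$ by Lemma~\ref{normal}(b).\\

\noindent \textbf{(\ref{two}.2)} Consider the roots $\sim 0$. In $f$, the constant term vanishes, the coefficient of $x^2$ has valuation $1$, the coefficients of $x,x^3,\dots,x^7$ are multiples of $4$, and the coefficient of $x^8$ is a unit. By the Newton polygon,
\begin{equation} \label{cluster2}
\text{six of the roots $\sim 0$ have valuation $\tfrac16$, and two have valuation $\geq 1$.}
\end{equation}
Therefore $v(z_2) \geq 1$, and $a_2 = z_2(2z_1-z_2) \equiv 0 \pmod 4$.\\

\noindent \textbf{(\ref{two}.3)} Next we expand around $1$. Put $b_i=G_i(1)$, and note that $b_8$ is a unit. Using (\ref{key2}), we get
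\begin{equation} \label{b10}
b_{10} \equiv 1+2a_1+a_2+2a_4+2a_6+2a_9+a_{10} \equiv 2(1+z_1+a_{11}) \pmod 4.
\end{equation}
Let $y=z_{10}-1$, so that $y \sim 0$. If $y \neq 0$, then (\ref{taylor}) gives
\[ 0 = f(1+y)/y = 12b_{11} + 66b_{10}y + 220b_9y^2 + y^3\bigl(495b_8+O(y)\bigr). \]
The first three terms are multiples of $4$, by (\ref{b10}). So $v(y) \geq \frac23$, and this also holds if $y=0$. Now
\[ 0 = G_{10}(1+y) = b_{10} + 10b_9y + O(y^2) \]
shows that $v(b_{10}) \geq \frac43$. Writing $\pi = \sqrt[3]{2}$, we deduce from (\ref{b10}) that
\begin{equation} \label{a11}
a_{11} \equiv 1+z_1 \pmod{\pi}.
\end{equation}

\noindent \textbf{(\ref{two}.4)} Assume now that $z_2=z_9 \neq z_{11}$. Then $z_9 \equiv 0 \pmod 2$, whence $a_9 = G_9(0) \equiv G_9(z_9) = 0 \pmod 2$. Consequently
\[ G_{11} \equiv x^8G_3 + x + a_{11}, \qquad G_3 \equiv x^3+z_1x^2+a_3 \pmod 2. \]
By (\ref{a11}), the equation $G_{11}(z_{11})=0$ becomes
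\begin{equation} \label{last2}
e_{11}G_3(z_{11}) + z_{11} + 1 + z_1 \equiv 0 \pmod{\pi}.
\end{equation}
Suppose that $e_{11}=0$. Then (\ref{last2}) forces $e_1=1$. So $z_1 \equiv 1 \pmod \pi$ by Lemma~\ref{normal}(b), and $v(z_{11}) \geq \frac13$ by (\ref{last2}) again. The multiple root $z_{11}$ and the different root $z_2$ then account for three roots of valuation $>\frac16$, contrary to (\ref{cluster2}).

Hence $e_{11}=1$, and (\ref{last2}) gives $G_3(1) \sim z_1$, that is, $a_3 \sim 1$. From $G_3(z_3)=0$ we obtain $z_3^2(z_3+z_1) \sim 1$, so $e_3=1$ and $e_1=0$. Since also $e_4=e_{10}=1$, the root $z_1$ differs from $z_3$, $z_4$ and $z_{10}$. \hfill $\blacksquare$

\section{Constraints from the prime $3$} \label{three}

\noindent \textbf{(\ref{three}.1)} We prove Proposition~\ref{prop3}. From the other two primes we will use only that
\[ z_1 \neq z_{11} \ \text{ (Lemma~\ref{normal})}, \qquad z_2 \neq z_{10} \ \text{ (Proposition~\ref{prop2})}. \]
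Apply Lemma~\ref{normal} with $p=3$, so that $z_9=0$, $z_3=1$, $a_9=0$ and $a_3 \equiv -1 \pmod 3$. Part (b) says that $v(z_j) \geq \frac18$ if $e_j=0$, and that $z_j \equiv 1 \pmod{\sqrt3}$ if $e_j=1$. The equation $f(1)-220\,G_3(1)=0$ reads
\begin{align*}
-219 - 648a_1 - 594a_2 + 495a_4 + 792a_5 + 924a_6 \quad & \\
{} + 792a_7 + 495a_8 + 66a_{10} + 12a_{11} & = 0.
\end{align*}
After division by $3$ it gives
\begin{equation} \label{key3}
a_{10}+a_{11} \equiv 1+a_6 \pmod 3.
\end{equation}
Modulo $3$ we have
\[ G_6 \equiv x^6+x^3+a_6, \qquad G_{10} \equiv x^9G_1+a_{10}, \qquad G_{11} \equiv x^9G_2-a_{10}x+a_{11}. \]
Evaluating at $z_6$, $z_{10}$ and $z_{11}$ respectively yields, modulo $\sqrt3$,
\[ a_6 \equiv -z_6^3-z_6^6, \qquad a_{10} \equiv e_{10}(z_1-1), \qquad a_{11} \equiv a_{10}z_{11}-e_{11}G_2(1). \]
So (\ref{key3}) implies
\begin{equation} \label{master}
e_{10}(z_1-1)(1+z_{11}) - e_{11}(1-z_2)(1+z_1+z_2) \equiv 1-z_6^3-z_6^6 \pmod{\sqrt3}.
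\end{equation}
The right side is always a unit: it is $\sim 1$ if $e_6=0$, and it is $\equiv -1 \pmod{\sqrt3}$ if $e_6=1$.\\

\noindent \textbf{(\ref{three}.2)} We claim that $e_{11}=1$ and $e_{10}=0$. Put $c_i=G_i(z_{11})$, so that $c_9 \equiv e_{11} \pmod 3$. As $z_{11}$ is a multiple root, (\ref{taylor}) shows that every root $z_{11}+y$ of $f$ with $y \neq 0$ satisfies
\begin{equation} \label{double}
66c_{10} + 220c_9y + \sum_{i=0}^{8} \binom{12}{i} c_i y^{10-i} = 0.
\end{equation}
There are two cases to exclude.

\begin{itemize}
\item First case: $e_{11}=0$. The left side of (\ref{master}) is a unit, so $e_{10}=1$ and $e_1=0$. That side is then $\sim -1$, so $e_6=1$, and (\ref{master}) becomes
\[ z_1-z_{11} \equiv -z_1z_{11} \pmod{\sqrt3}. \]
Thus $y=z_1-z_{11}$, which is nonzero, has $v(y) \geq \frac14$. Since $c_{10} \sim a_{10} \sim -1$, the first term of (\ref{double}) has valuation $1$. Every other term is a multiple of $3y$ or of $y^7$, and so has valuation $>1$. This is impossible.

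\item Second case: $e_{11}=e_{10}=1$. Let $y=z_{10}-z_{11}$, so that $y \sim 0$. We have
\[ 0 = G_{10}(z_{10}) = c_{10}+10c_9y+O(y^2). \]
If $y \neq 0$, substituting this in (\ref{double}) gives $440c_9y = O(y^2)$, which is impossible because $440c_9$ is a unit. So $z_{10}=z_{11}$. This root has multiplicity at least $3$, and is therefore the only root $\sim 1$. As $z_1 \neq z_{11}$ and $z_2 \neq z_{10}$, we get $e_1=e_2=0$. But then the left side of (\ref{master}) is $\sim -3$, which is not a unit.\\
\end{itemize}

\noindent \textbf{(\ref{three}.3)} Now $a_{10} \sim 0$, so $a_{11}$ is a unit by (\ref{key3}). Any nonzero root $z \sim 0$ satisfies
\[ 0 = f(z)/z = 12a_{11} + O(3z) + z^8\bigl(220a_3+O(z)\bigr), \]
and hence $v(z)=\frac18$. In other words,
\begin{equation} \label{cluster3}
\text{a root of $f$ of valuation $>\tfrac18$ is equal to $0$.}
\end{equation}
Moreover, (\ref{master}) has become
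\[ -(1-z_2)(1+z_1+z_2) \equiv 1-z_6^3-z_6^6 \pmod{\sqrt3}, \]
which forces $e_2=0$.

\begin{itemize}
\item If $e_1=0$, the left side is $\sim -1$. So $e_6=1$, and $z_1(1-z_2) \equiv z_2^2 \pmod{\sqrt3}$. This gives $v(z_1) \geq \frac14$, so $z_1=0$ by (\ref{cluster3}). The same congruence now gives $v(z_2) \geq \frac14$, so $z_2=0$.

\item If $e_1=1$, the left side is $\equiv (1-z_2)^2 \sim 1$. So $e_6=0$, and $z_2(2-z_2) \equiv z_6^3+z_6^6 \pmod{\sqrt3}$. This gives $v(z_2) \geq \frac38$, so $z_2=0$ by (\ref{cluster3}).
\end{itemize}
In both cases $z_2=0=z_9$ and $e_1 \neq e_6$. Finally $z_{11} \neq 0$, since $e_{11}=1$. \hfill $\blacksquare$

\section{Constraints from the prime $11$} \label{eleven}

\noindent \textbf{(\ref{eleven}.1)} We prove Proposition~\ref{prop11}. Apply Lemma~\ref{normal} with $p=11$, so that $z_{11}=0$, $z_1=1$, $a_{11}=0$ and $a_1=-1$. There is only one root $\sim 1$, so $e_j=1$ if and only if $z_j=z_1$. From $G_j(e_j) \sim G_j(z_j) = 0$ we get
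\begin{equation} \label{rec}
a_j \sim -e_j \sum_{i<j} \binom{j}{i} a_i \qquad (2 \leq j \leq 10).
\end{equation}
Suppose that the proposition fails. Then $e_3=e_4=e_6=e_{10}=0$, and $e_2$ and $e_9$ have a common value $e$. By (\ref{rec}) we have $a_3 \sim a_4 \sim a_6 \sim a_{10} \sim 0$, $a_2 \sim e$, and
\begin{align*}
a_5 & \sim e_5(4+e), & a_8 & \sim e_8(7+5e-a_5+3a_7), \\
a_7 & \sim e_7(6+e+a_5), & a_9 & \sim e(5-5a_5-3a_7+2a_8).
\end{align*}

\noindent \textbf{(\ref{eleven}.2)} Consider
\[ S = f(1)/11 = -1+6a_2+20a_3+45a_4+72a_5+84a_6+72a_7+45a_8+20a_9+6a_{10}. \]
Substituting for $a_2$ and $a_9$, we find
\[ S \sim \begin{cases} -1+6a_5+6a_7+a_8 & \text{if } e=0, \\ \phantom{-}6+5a_5+a_7-3a_8 & \text{if } e=1. \end{cases} \]
The residues modulo $11$ for the sixteen choices of $(e,e_5,e_7,e_8)$ are as follows.
\[
\begin{array}{|l||cccc|cccc|}
\hline
 & \multicolumn{4}{c|}{e=0} & \multicolumn{4}{c|}{e=1} \\
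(e_5,e_7) & (0,0) & (0,1) & (1,0) & (1,1) & (0,0) & (0,1) & (1,0) & (1,1) \\
\hline
a_5 & 0 & 0 & 4 & 4 & 0 & 0 & 5 & 5 \\
a_7 & 0 & 6 & 0 & 10 & 0 & 7 & 0 & 1 \\
a_8 \text{ if } e_8=1 & 7 & 3 & 3 & 0 & 1 & 0 & 7 & 10 \\
\hline
S \text{ if } e_8=0 & 10 & 2 & 1 & 6 & 6 & 2 & 9 & 10 \\
S \text{ if } e_8=1 & 6 & 5 & 4 & 6 & 3 & 2 & 10 & 2 \\
\hline
\end{array}
\]
In every case $S$ is a unit, whereas $f(1)=0$. \hfill $\blacksquare$

\section{The conjecture in degree $12$} \label{conclusion}

\noindent \textbf{(\ref{conclusion}.1)} \textsc{Proof of Theorem~\ref{main}:} Suppose that there is a counterexample of degree $12$. Make it monic, and choose $z_1,\dots,z_{11}$ as in \textbf{(\ref{introduction}.3)}. Proposition~\ref{prop3} gives $z_2=z_9 \neq z_{11}$ and $z_1 \neq z_6$. The second assertion of Proposition~\ref{prop2} then applies, and gives $z_1 \notin \{z_3,z_4,z_{10}\}$. This contradicts Proposition~\ref{prop11}. \hfill $\blacksquare$

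\end{document}
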